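\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}

\title{\Large\sc Large systems of orthogonal Cartan subalgebras and mutually unbiased bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Two Cartan subalgebras of $sl(n,\CC)$ are called {\em orthogonal} if the Killing form vanishes between them. Let $C(n)$ be the largest number of pairwise orthogonal Cartan subalgebras. Counting dimensions gives $C(n)\le n+1$, and equality means that $sl(n,\CC)$ has an {\em orthogonal decomposition}. Equality holds when $n$ is a prime power, and the Winnie-the-Pooh conjecture \cite{KKU}, \cite{KT} predicts that it holds for no other $n$. Bondal and Zhdanovskiy \cite[Section 2.1]{BZ} single out the more general problem of finding $C(n)$ for every $n$.

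Quantum Information Theory is concerned with the Hermitian form of this problem. Pairwise orthogonal Cartan subalgebras that are stable under Hermitian conjugation are the same thing as {\em mutually unbiased bases} \cite{BSTW}. Hence the largest number $N(n)$ of such bases in $\CC^n$ satisfies $N(n)\le C(n)$.

The Hermitian case in dimension 6 has recently been clarified. The pairs of bases, a 4-dimensional family of which is constructed in \cite{BZ}, are classified in \cite{CT0}, and computer-assisted proofs of $N(6)=3$ are given in \cite{OAI}, \cite{CT2}. Much less is known for large $n$. Tensor products give $q+1$ bases, where $q$ is the {\em smallest} of the prime powers in the factorization of $n$ \cite{KR}. Wocjan and Beth \cite{WB} did better in some square dimensions by means of Latin squares. C\'ardenes Wuttig and Tindall \cite{CT1} found $q+1$ bases in dimension $q(q+1)$ for prime powers $q\equiv 3\pmod 4$, and 6 bases in dimension $3\cdot 2^t$ for $t\ge 4$. When $n$ is not a prime power, all these constructions produce $O(\sqrt n)$ bases. We know of no better published asymptotic bound for $C(n)$.

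In this paper, we show that the power of 2 in $n$ gives a lower bound for $C(n)$ whatever the other factors are. Our main result (Theorem \ref{main}) is
\begin{equation}\label{intro1}
C(m\cdot 2^t)\ \ge\ 2^t+1\qquad \mbox{for every $m\ge 1$ and every odd $t\ge 1$.}
\end{equation}
It determines the order of growth of $C(n)$ when the odd part of $n$ is fixed and arbitrary: the growth is linear, as it is for prime powers. For odd $t$, the algebra $sl(3\cdot 2^t)$ contains more than one third of the number of Cartan subalgebras required for an orthogonal decomposition. For example, $sl(24)$, $sl(96)$ and $sl(384)$ contain 9, 33 and 129 pairwise orthogonal Cartan subalgebras respectively, while tensor products give 4.

The construction is explicit. It starts from the $\mathbb Z/4$-valued quadratic form on $\FF_{2^t}$ that underlies Kerdock codes and the standard decomposition of $sl(2^t)$ \cite{HKCSS}, \cite{CCKS}. We replace the imaginary unit in the formula for the basis vectors by an invertible $m\times m$ matrix $U$, and we do {\em not} require $U^2=-1$. The key point is Proposition \ref{key}. It implies that every $m\times m$ block of every transition matrix is proportional to $1\pm U$ or to $1\pm U^{-1}$. The heavily overdetermined system of equations for $2^t$ Cartan subalgebras thus collapses to conditions on the single matrix $U$. For every $m$, they have a solution of the same shape as the matrix of the Potts model \cite{Jo}.

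Then we turn to mutually unbiased bases. For $m\ge 3$, the systems that prove (\ref{intro1}) are not Hermitian, so a further argument is needed. Using the same character sums, we prove (Theorem \ref{mub}) that
\begin{equation}\label{intro2}
N(m\cdot 4^s)\ \ge\ c_m\cdot 4^s\qquad \mbox{for $m=4^k+4^l-1$, \ $k>l\ge 1$,}
\end{equation}
where $c_m>0$ does not depend on $s$. The first such $m$ are 19, 67 and 79. These dimensions are neither prime powers nor sums of two squares. Because of the latter, no two Hadamard matrices with entries $\pm1,\pm i$ can be unbiased there, and our bases involve angles that depend on $m$.

Several ingredients come from earlier work. Modifying Kerdock forms by trace terms is an idea of Kantor; see \cite{KW}, and \cite{DMTX} for the related cyclic bent functions. The bases in (\ref{intro2}) have the shape proposed in \cite{CT1}: a diagonal matrix times a tensor product of Fourier matrices and a real Hadamard matrix. Functions whose Fourier transforms have complementary supports are used as in the building sets of Davis and Jedwab \cite{DJ}.

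We do not decide the Winnie-the-Pooh conjecture in any new dimension, and we obtain nothing for odd $n$. The results do limit the possible approaches to the conjecture. It cannot follow from an estimate $C(n)=o(n)$, or even $C(n)\le n/3$, for the $n$ that are not prime powers. Likewise, its Hermitian version cannot follow from an estimate $N(n)=o(n)$.

\section{Algebraic preliminaries}

\subsection{Cartan subalgebras and unbiased bases}

Let $V$ be a complex vector space of dimension $n$. Consider a basis $\{v_\alpha\}$ of $V$ and the dual basis $\{f_\alpha\}$ of $V^*$. The traceless linear combinations of the projectors $p_\alpha=v_\alpha\otimes f_\alpha$ form a Cartan subalgebra of $sl(V)$.

{\bf Definition.} Bases $\{v_\alpha\}$ and $\{v'_\beta\}$, with dual bases $\{f_\alpha\}$ and $\{f'_\beta\}$, are {\it algebraically unbiased} if
\begin{equation}\label{unbiased}
f_\alpha(v'_\beta)\,f'_\beta(v_\alpha)=\frac1n\qquad\mbox{for all }\alpha,\beta .
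\end{equation}

The left hand side is $\Tr\, p_\alpha p'_\beta$. The Killing form is proportional to the trace form, and the two Cartan subalgebras are spanned by the operators $p_\alpha-\frac1n$ and $p'_\beta-\frac1n$. Therefore (\ref{unbiased}) is equivalent to their orthogonality (cf. \cite{BZ}).

\subsection{A quadratic function on a finite field}\label{quadratic}

From now on, $t$ is an odd positive integer, $q=2^t$ and $F=\FF_q$. Let $\tr:F\to\FF_2$ be the trace, and put $\psi(x)=(-1)^{\tr\, x}$. Then $\psi(x^2)=\psi(x)$, and $\psi(1)=-1$ because $t$ is odd.

The symmetric bilinear form $\tr(xy)$ is nondegenerate and not alternating. Hence $F$ has an orthonormal basis over $\FF_2$. Fix one, and denote by $\wt(x)$ the number of nonzero coordinates of $x$. Put
$$
h(x)=i^{\,\wt(x)},\qquad i=\sqrt{-1}.
$$
Since $\tr(xy)$ is the parity of the number of common nonzero coordinates of $x$ and $y$, we have
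\begin{equation}\label{hh}
h(x+y)=h(x)h(y)\psi(xy),\qquad \overline{h(x)}=h(x)\psi(x).
\end{equation}
The second identity is the case $y=x$ of the first. Consider the Fourier transform
$$
\tau(w)=\frac1{\sqrt q}\sum_{y\in F}h(y)\psi(wy).
$$

\begin{Lemma}\label{tau}
For all $w,z\in F$, we have
$$
\tau(w)\in\Big\{\frac{\pm1\pm i}{\sqrt2}\Big\},\qquad
\tau(w+z)=\tau(w)\,\overline{h(z)}\,\psi(wz),\qquad
\tau(w+1)=\overline{\tau(w)}.
$$
\end{Lemma}
\begin{proof}
By (\ref{hh}), $h(y)\psi(wy)=\overline{h(w)}\,h(y+w)$. Also $\sum_y h(y)=(1+i)^t$. Thus
$$
\tau(w)=\Big(\frac{1+i}{\sqrt2}\Big)^t\,\overline{h(w)}.
$$
As $t$ is odd, this is a primitive 8th root of unity, which is the first claim. The second follows from this formula and (\ref{hh}). The third follows from the definition of $\tau$ and the identity $\bar h=h\psi$.
\end{proof}

\subsection{Character sums}

Let $a,b,\eta\in F$ with $a\ne b$. We attach to them two elements of $F$:
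\begin{equation}\label{sw}
\lambda=\frac a{a+b},\qquad w=\frac{\eta+a+\sqrt{ab}}{a+b},
\end{equation}
where $\sqrt{ab}$ is the unique square root in $F$. Note that $b/(a+b)=\lambda+1$.

\begin{Lemma}\label{sum}
For all $\mu,\mu'\in F$,
$$
\frac1{\sqrt q}\sum_{x\in F}\overline{h(ax)}\,h(bx)\,\psi(\mu ax+\mu'bx+\eta x)
=\tau\big(w+\mu\lambda+\mu'(\lambda+1)\big).
$$
\end{Lemma}
\begin{proof}
By (\ref{hh}),
$$
\overline{h(ax)}\,h(bx)=h\big((a+b)x\big)\,\psi(ax+abx^2),
$$
and $\psi(abx^2)=\psi(\sqrt{ab}\,x)$. It remains to substitute $y=(a+b)x$.
\end{proof}

Write $h=h_0+ih_1$ with $h_0$ and $h_1$ real. At every point of $F$, one of these two functions vanishes and the other equals $\pm1$. For $j,k\in\{0,1\}$, define real numbers
\begin{equation}\label{Sjk}
s_{jk}=\frac1{\sqrt q}\sum_{x\in F}h_j(ax)\,h_k(bx)\,\psi(\eta x).
\end{equation}

\begin{Proposition}\label{key}
We have $s_{00}+s_{11}=\pm\frac1{\sqrt2}$. One of the numbers $s_{01}$, $s_{10}$ is zero, and the other is $\pm\frac1{\sqrt2}$.
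\end{Proposition}
\begin{proof}
Apply Lemma \ref{sum} with $(\mu,\mu')=(0,0)$ and with $(\mu,\mu')=(1,0)$. In the second case, $\overline{h(ax)}\psi(ax)=h(ax)$. We obtain
$$
\tau(w)=(s_{00}+s_{11})+i(s_{01}-s_{10}),
$$
$$
\tau(w+\lambda)=(s_{00}-s_{11})+i(s_{01}+s_{10}).
$$
By Lemma \ref{tau}, each of the four brackets equals $\pm\frac1{\sqrt2}$. In particular, $(s_{01}-s_{10})^2=(s_{01}+s_{10})^2$, so $s_{01}s_{10}=0$. Both claims follow.
\end{proof}

\section{Orthogonal Cartan subalgebras in $sl(m\cdot 2^t)$}

\subsection{The bases attached to a matrix}

Fix $m\ge1$ and $U\in GL(m,\CC)$. Let $I$ be the identity matrix and $e_1,\dots,e_m$ the standard basis of $\CC^m$. Put
$$
g(x)=h_0(x)I+h_1(x)U,\qquad x\in F.
$$
The matrix $g(x)$ is one of $\pm I$, $\pm U$. Therefore
$$
g(x)^{-1}=h_0(x)I+h_1(x)U^{-1}.
$$

Let $V$ be the space of functions $F\to\CC^m$. It has dimension $n=mq$. For $a,\xi\in F$ and $1\le\alpha\le m$, define $v^a_{\xi,\alpha}\in V$ and $f^a_{\xi,\alpha}\in V^*$ by
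$$
v^a_{\xi,\alpha}(x)=\psi(\xi x)\,g(ax)\,e_\alpha,\qquad
f^a_{\xi,\alpha}(v)=\frac1q\sum_{x\in F}\psi(\xi x)\,e_\alpha^{T}\,g(ax)^{-1}v(x).
$$
Orthogonality of characters gives $f^a_{\xi,\alpha}(v^a_{\xi',\beta})=\delta_{\xi\xi'}\delta_{\alpha\beta}$. Hence, for each $a\in F$, the vectors $v^a_{\xi,\alpha}$ form a basis ${\cal B}_a$ of $V$, and the $f^a_{\xi,\alpha}$ form the dual basis.

\begin{Proposition}\label{blocks}
Let $a\ne b$ and $\xi,\xi'\in F$. There exist $\epsilon_0,\epsilon,\gamma\in\{\pm1\}$ such that, for all $\alpha$ and $\beta$,
$$
f^a_{\xi,\alpha}(v^b_{\xi',\beta})=\frac{\epsilon_0}{\sqrt{2q}}\,(I+\epsilon U^{\gamma})_{\alpha\beta},
\qquad
f^b_{\xi',\beta}(v^a_{\xi,\alpha})=\frac{\epsilon_0}{\sqrt{2q}}\,(I+\epsilon U^{-\gamma})_{\beta\alpha}.
$$
\end{Proposition}
\begin{proof}
Take $\eta=\xi+\xi'$ in (\ref{Sjk}). Expanding the products $g(ax)^{-1}g(bx)$ and $g(bx)^{-1}g(ax)$, we get
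$$
f^a_{\xi,\alpha}(v^b_{\xi',\beta})=\frac1{\sqrt q}\big((s_{00}+s_{11})I+s_{01}U+s_{10}U^{-1}\big)_{\alpha\beta},
$$
$$
f^b_{\xi',\beta}(v^a_{\xi,\alpha})=\frac1{\sqrt q}\big((s_{00}+s_{11})I+s_{01}U^{-1}+s_{10}U\big)_{\beta\alpha}.
$$
Now apply Proposition \ref{key}. The signs are given by $\epsilon_0=\sqrt2(s_{00}+s_{11})$ and $\epsilon_0\epsilon=\sqrt2(s_{01}+s_{10})$. We take $\gamma=1$ if $s_{10}=0$, and $\gamma=-1$ if $s_{01}=0$.
\end{proof}

\subsection{The main algebraic result}

\begin{Theorem}\label{main}
For every $m\ge1$ and every odd $t\ge 1$, the Lie algebra $sl(m\cdot2^t,\CC)$ contains $2^t+1$ pairwise orthogonal Cartan subalgebras.
\end{Theorem}
\begin{proof}
Let $\rho,\rho'=-1\pm\sqrt{1-2/m}$, so that
\begin{equation}\label{rho}
\rho+\rho'=-2,\qquad \rho\rho'=\frac2m .
\end{equation}
Let $J$ be the $m\times m$ matrix with all entries 1. Since $J^2=mJ$ and $\rho+\rho'+m\rho\rho'=0$, the matrices
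$$
U=I+\rho J,\qquad U^{-1}=I+\rho'J
$$
are indeed inverse to each other. Consider the bases ${\cal B}_a$ attached to this $U$.

Let $a\ne b$. As $U$ is symmetric, Proposition \ref{blocks} gives, for either value of $\gamma$,
$$
f^a_{\xi,\alpha}(v^b_{\xi',\beta})\,f^b_{\xi',\beta}(v^a_{\xi,\alpha})
=\frac1{2q}\,(I+\epsilon U)_{\alpha\beta}\,(I+\epsilon U^{-1})_{\alpha\beta}.
$$
The product of the two matrix entries on the right is
\begin{itemize}
\item $(\epsilon\rho)(\epsilon\rho')$, if $\alpha\ne\beta$;
\item $(-\rho)(-\rho')$, if $\alpha=\beta$ and $\epsilon=-1$;
\item $(2+\rho)(2+\rho')=(-\rho')(-\rho)$, if $\alpha=\beta$ and $\epsilon=1$.
\end{itemize}
By (\ref{rho}), it equals $2/m$ in every case. So the left hand side is $1/(mq)=1/n$, and the $q$ bases ${\cal B}_a$ are pairwise algebraically unbiased.

We add one more basis. Let $u_0,\dots,u_{m-1}$ be the Fourier basis of $\CC^m$, with coordinates $(u_k)_\alpha=m^{-1/2}\exp(2\pi i k\alpha/m)$. It is orthonormal and consists of eigenvectors of $J$, hence of all the matrices $g(x)$. Let $v^\infty_{y,k}\in V$ take the value $u_k$ at $y\in F$ and vanish elsewhere. These vectors form a basis ${\cal B}_\infty$, with dual basis $f^\infty_{y,k}(v)=\bar u_k^{T}v(y)$. If $\theta\neq 0$ is the eigenvalue of $g(ay)$ on $u_k$, then
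$$
f^\infty_{y,k}(v^a_{\xi,\alpha})=\psi(\xi y)\,\theta\,\overline{(u_k)_\alpha},\qquad
f^a_{\xi,\alpha}(v^\infty_{y,k})=\frac1q\,\psi(\xi y)\,\theta^{-1}(u_k)_\alpha .
$$
The product is again $1/(mq)$. Thus the Cartan subalgebras defined by the $q+1$ bases ${\cal B}_a$, $a\in F\cup\{\infty\}$, are pairwise orthogonal.
\end{proof}

\begin{Corollary}
If $m$ is the odd part of $n\ge2$, then
$$
\frac n{2m}<C(n)\le n+1 .
$$
Moreover, $C(n)\ge n/3+1$ for infinitely many $n$ that are not prime powers.
\end{Corollary}
\begin{proof}
Let $n=m\cdot2^j$. The case $j=0$ is trivial. For odd $j$, apply the theorem to the pair $(m,j)$, and for even $j\ge2$ to the pair $(2m,j-1)$. For the last claim take $n=3\cdot 2^t$ with $t$ odd.
\end{proof}

{\bf Remark.} The bases ${\cal B}_a$, $a\in F$, are defined over $\mathbb Q(\sqrt{m(m-2)})$. So, for $m\ge2$, the real Lie algebra $sl(m\cdot 2^t,\mathbb R)$ contains $2^t$ pairwise orthogonal {\em split} Cartan subalgebras.

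\section{Mutually unbiased bases}

\subsection{Hermitian systems}

Two orthonormal bases of an $n$-dimensional Hermitian space are {\em mutually unbiased} if $|\langle v,v'\rangle|^2=1/n$ for every $v$ in the first basis and $v'$ in the second. For orthonormal bases this is exactly condition (\ref{unbiased}).

For $m\ge3$, the system of Theorem \ref{main} does not come from mutually unbiased bases for any Hermitian metric. Indeed, the cross-ratios $G_{11}G_{22}/(G_{12}G_{21})$ of entries of a transition matrix $G$ do not depend on the scaling of the basis vectors, and they have modulus 1 for mutually unbiased bases. Take $a=0$ in Proposition \ref{blocks}. Then $\lambda=0$ and $\epsilon=2\,{\rm Re}\,\tau(w)\,{\rm Im}\,\tau(w)$, which takes both signs by Lemma \ref{tau}. A block with $\epsilon=1$ has the cross-ratio $(\rho'/\rho)^{\pm2}$. Its modulus is not 1, because $\rho$ and $\rho'$ are distinct negative numbers.

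We therefore use Lemma \ref{sum} in a different way. Fix integers $k>l\ge1$ and put
$$
m=4^k+4^l-1 .
$$
By a theorem of Seberry \cite{Se}, for any odd $m$ there is a real Hadamard matrix of order $2^jm$ for all sufficiently large $j$. Fix an integer $e\ge1$ and a real Hadamard matrix $H=(H_{j\alpha})$ of order $R=4^em$. Put $r=2(k+e)$, and let $t$ be any odd integer with
\begin{equation}\label{tbound}
t\ge4(r+1)+5l .
\end{equation}

\subsection{A subspace of $F$ and its characters}

Among the $t$ coordinates on $F$ fixed in Section \ref{quadratic}, choose $r+1$ sets of size 4 and $l$ sets of size 5, all disjoint. Let $S_0$ be the span of the indicator vectors of the first $r$ sets of size 4. Let $\kappa$ be the indicator vector of the remaining one. On each set of size 5 take the vectors $11110$ and $01111$, and let $S_1$ be the span of these $2l$ vectors. Put $S=S_0\oplus S_1$. Then $|S|=4^{k+l+e}$, and for all $\sigma\in S$
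\begin{equation}\label{Sprop}
h(\sigma)=\pm1,\qquad \psi(\sigma)=\psi(\kappa\sigma)=1,\qquad h(\kappa)=\psi(\kappa)=1 .
\end{equation}
As $\psi(1)=-1$, the unit of $F$ is not in $S$. Put $Z=S\oplus\FF_2\cdot1$.

Let $\widehat S$ be the group of characters of $S$. For a real function $\phi$ on $S$, write $\widehat\phi(\chi)=\sum_{\sigma\in S}\phi(\sigma)\chi(\sigma)$. We need the following standard fact.

\begin{Lemma}\label{bent}
Let $T\subset\widehat S$ be a subgroup of order $4^c$, and let $\chi_0\in\widehat S$. There is a function $\phi:S\to\{\pm1\}$ such that $|\widehat\phi|=2^{-c}|S|$ on the coset $\chi_0T$ and $\widehat\phi=0$ outside it.
\end{Lemma}
\begin{proof}
Let $(-1)^{y_1},\dots,(-1)^{y_{2c}}$ be a basis of $T$, and extend the linear forms $y_1,\dots,y_{2c}$ to coordinates on $S$. Take
$$
\phi=\chi_0\cdot(-1)^{y_1y_2+\dots+y_{2c-1}y_{2c}}.
$$
In $\widehat\phi(\chi)$, summation over the remaining coordinates gives zero if $\chi\notin\chi_0T$, and the factor $4^{-c}|S|$ otherwise. Summation over each of the $c$ pairs of coordinates gives a factor $\pm2$.
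\end{proof}

Let $T_0\subset\widehat S$ be the annihilator of $S_0$. It has order $4^l$. The restriction of $h$ to $S$ is invariant under translations by $S_0$. It is multiplicative over the $l$ planes that make up $S_1$, and on each plane it takes the values $1,1,1,-1$. So $h|_S$ is the function from the proof of the lemma with $T=T_0$ and $\chi_0=1$. We also fix an arbitrary subgroup $T_1\subset\widehat S$ of order $4^k$.

Finally, consider the group $\Omega=\widehat S\times\{\pm1\}$ and the homomorphism
$$
\pi:F\to\Omega,\qquad \pi(u)=\big(\sigma\mapsto\psi(u\sigma),\ \psi(u\kappa)\big).
$$
It is surjective, because $\kappa\notin S$ and the trace form is nondegenerate.

\subsection{The bases and their inner products}

Suppose that for every $j=1,\dots,R$ we are given an element $\mu_j\in F$ and a function $\theta_j:S\to\mathbb R$. For $z\in Z$ with component $\sigma$ in $S$, put
$$
\varphi_{j,z}(x)=h(x)\,\psi\big((\mu_j+z)x\big)\,\big(\cos\theta_j(\sigma)+i\,\psi(\kappa x)\sin\theta_j(\sigma)\big).
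$$
All values of $\varphi_{j,z}$ have modulus 1.

Let $M=R\,|Z|=2R\,|S|$. Consider the Hermitian space of functions on $\{1,\dots,R\}\times Z\times F$, which has dimension $n=Mq$. For $a,\xi\in F$, $1\le\alpha\le R$ and a character $\nu$ of $Z$, define
\begin{equation}\label{vectors}
v^a_{\xi,\alpha,\nu}(j,z,x)=\frac1{\sqrt n}\,H_{j\alpha}\,\nu(z)\,\psi(\xi x)\,\varphi_{j,z}(ax).
\end{equation}
For fixed $a$, these vectors are the columns of a normalized real Hadamard matrix multiplied on the left by a unitary diagonal matrix. Hence they form an orthonormal basis, which is unbiased to the coordinate basis.

Define real functions $X_j$ and $Y_j$ on $\Omega$ as follows. For $\omega\in\Omega$, write $\omega\,\pi(\mu_j)=(\chi,\delta)$ and set
\begin{equation}\label{XY}
\big(X_j(\omega),Y_j(\omega)\big)=
\begin{cases}
\big(\widehat h(\chi),\ 0\big), & \mbox{if }\delta=1,\\[1mm]
\big(\widehat{h\cos2\theta_j}(\chi),\ \widehat{h\sin2\theta_j}(\chi)\big), & \mbox{if }\delta=-1 .
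\end{cases}
\end{equation}
Here $h$ stands for its restriction to $S$.

\begin{Proposition}\label{inner}
For any two vectors (\ref{vectors}) with labels $a\ne b$, there exist $\omega,\omega'\in\Omega$ and a choice of signs such that the modulus of their inner product is
$$
\frac{\sqrt2}{M\sqrt q}\,\Big|\sum_{j=1}^R\pm X_j(\omega)+i\sum_{j=1}^R\pm Y_j(\omega')\Big| .
$$
\end{Proposition}
\begin{proof}
Let the vectors be $v^a_{\xi,\alpha,\nu_1}$ and $v^b_{\xi',\beta,\nu_2}$. Put $\eta=\xi+\xi'$ and $\nu=\nu_1\nu_2$, and define $\lambda,w$ by (\ref{sw}). The inner product equals
$$
\frac1{M\sqrt q}\sum_{j}H_{j\alpha}H_{j\beta}\sum_{z\in Z}\nu(z)K_{j,z},
$$
where
$$
K_{j,z}=\frac1{\sqrt q}\sum_{x\in F}\overline{\varphi_{j,z}(ax)}\,\varphi_{j,z}(bx)\,\psi(\eta x).
$$
Write $\theta=\theta_j(\sigma)$, $u=w+\mu_j$ and $u'=u+\kappa\lambda$. Lemma \ref{sum} gives
\begin{multline*}
K_{j,z}=\tau(u+z)\cos^2\theta+\tau(u+z+\kappa)\sin^2\theta\\
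+i\big(\tau(u'+z+\kappa)-\tau(u'+z)\big)\cos\theta\sin\theta .
\end{multline*}
By Lemma \ref{tau} and (\ref{Sprop}), $\tau(y+z+\kappa)=\psi(y\kappa)\,\tau(y+z)$ for all $y\in F$ and $z\in Z$. Therefore
\begin{equation}\label{K}
K_{j,z}=c(\sigma)\,\tau(u+z)-i\,c'(\sigma)\,\tau(u'+z).
\end{equation}
Here $c=1$ if $\psi(u\kappa)=1$, and $c=\cos2\theta_j$ otherwise. Similarly, $c'=0$ if $\psi(u'\kappa)=1$, and $c'=\sin2\theta_j$ otherwise.

Again by Lemma \ref{tau} and (\ref{Sprop}), for any $y\in F$ and any real function $\phi$ on $S$,
$$
\sum_{z\in Z}\nu(z)\phi(\sigma)\tau(y+z)
=\big(\tau(y)+\nu(1)\overline{\tau(y)}\big)\sum_{\sigma\in S}h(\sigma)\phi(\sigma)\,\nu(\sigma)\psi(y\sigma).
$$
The first factor on the right is $\pm\sqrt2\,\zeta$, where $\zeta=1$ if $\nu(1)=1$ and $\zeta=i$ if $\nu(1)=-1$. Note that $\zeta$ does not depend on $y$. Apply this identity to both terms of (\ref{K}), and put
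$$
\omega=(\nu|_S,1)\,\pi(w),\qquad \omega'=(\nu|_S,1)\,\pi(w+\kappa\lambda).
$$
We get
$$
\sum_{z\in Z}\nu(z)K_{j,z}=\sqrt2\,\zeta\,\big(\pm X_j(\omega)\pm iY_j(\omega')\big).
$$
Since $\zeta$, $\omega$ and $\omega'$ do not depend on $j$, and $H_{j\alpha}H_{j\beta}=\pm1$, the proposition follows.
\end{proof}

\subsection{The choice of parameters}

To make the signs in Proposition \ref{inner} irrelevant, we arrange that each of the two sums has exactly one nonzero term. Put
$$
A=2^{-l}|S|,\qquad B=2^{-k}\sqrt{1-4^{-l}}\;|S| .
$$

\begin{Proposition}\label{tiling}
The $\mu_j$ and $\theta_j$ can be chosen so that, for every $\omega\in\Omega$:
\begin{itemize}
\item exactly one of the numbers $X_j(\omega)$ is nonzero, and it equals $\pm A$;
\item exactly one of the numbers $Y_j(\omega)$ is nonzero, and it equals $\pm B$.
\end{itemize}
\end{Proposition}
\begin{proof}
Recall that $|\widehat h|=A$ on $T_0$, that $\widehat h=0$ outside $T_0$, and that $\pi(\mu_j)$ can be any element of $\Omega$. We use indices $j$ of two kinds.

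An index of the {\em first kind} is attached to a coset $E=\chi_1T_0$. We take $\theta_j=0$ and $\pi(\mu_j)=(\chi_1,1)$. By (\ref{XY}), $Y_j=0$, while $X_j$ has support $E\times\{\pm1\}$ and modulus $A$ on it.

An index of the {\em second kind} is attached to a quadruple $(E,\chi_0,D,\delta)$, where $E=\chi_1T_0$, $\chi_0\in\widehat S$, $D$ is a coset of $T_1$, and $\delta=\pm1$. We take $\pi(\mu_j)=(\chi_1,\delta)$. Let $\phi$ be the function of Lemma \ref{bent} for the coset $\chi_1D$. Choose $\theta_j$ so that
$$
\cos2\theta_j=2^{-l}\,h\,\chi_0\chi_1,\qquad \sin2\theta_j=\sqrt{1-4^{-l}}\;h\,\phi .
$$
This is possible, because $h$, $\chi_0\chi_1$ and $\phi$ take values $\pm1$ on $S$. By (\ref{XY}), $X_j$ has support
$$
(E\times\{\delta\})\ \cup\ \{(\chi_0,-\delta)\}
$$
and modulus $A$ on it. The function $Y_j$ has support $D\times\{-\delta\}$ and modulus $B$ on it.

Put $L=4^{l+e}$. The group $\widehat S$ has $L$ cosets of $T_1$; call them $D_1,\dots,D_L$. It has $4^{k+e}$ cosets of $T_0$, which we divide into three families. The first consists of $4^e(4^k-4^l-1)$ cosets. The second consists of $L$ cosets $E_1,\dots,E_L$. The third consists of the remaining $4^e$ cosets, whose union has exactly $L$ elements $\chi^{(1)},\dots,\chi^{(L)}$.

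Take one index of the first kind for each coset of the first family. Take one index of the second kind for each quadruple $(E_p,\chi^{(p)},D_p,\delta)$, where $1\le p\le L$ and $\delta=\pm1$. The total number of indices is
$$
4^e(4^k-4^l-1)+2\cdot4^{l+e}=4^em=R,
$$
as required. The two indices with the same $p$ have disjoint $X$-supports, with union $(E_p\cup\{\chi^{(p)}\})\times\{\pm1\}$. They also have disjoint $Y$-supports, with union $D_p\times\{\pm1\}$. Hence the supports of the $X_j$ partition $\Omega$, and so do the supports of the nonzero $Y_j$.
\end{proof}

\subsection{A linear number of mutually unbiased bases}

\begin{Theorem}\label{mub}
Let $m=4^k+4^l-1$ with $k>l\ge1$. Let $e$ be such that a real Hadamard matrix of order $4^em$ exists, and put $M=2^{2k+2l+4e+1}m$. Then, for every odd $t\ge8(k+e)+5l+4$, there exist $2^t+1$ mutually unbiased bases in dimension $M\cdot2^t$.

In particular, there is $c_m>0$ such that $N(m\cdot4^s)\ge c_m4^s$ for all $s\ge0$.
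\end{Theorem}
\begin{proof}
The number $M$ is $2R|S|$, and the condition on $t$ is (\ref{tbound}). Choose the parameters as in Proposition \ref{tiling}. We have
$$
A^2+B^2=4^{-k-l}(4^k+4^l-1)\,|S|^2=4^em\,|S|=\frac M2 .
$$
By Proposition \ref{inner}, the inner product of any two vectors (\ref{vectors}) with labels $a\ne b$ has squared modulus
$$
\frac{2\,(A^2+B^2)}{M^2q}=\frac1{Mq}=\frac1n .
$$
So the $q$ bases (\ref{vectors}) and the coordinate basis are mutually unbiased.

As $t$ runs over the admissible odd integers, $M\cdot2^t$ runs over all the numbers $m\cdot4^s$ with $s$ sufficiently large. The finitely many remaining values of $s$ are covered by decreasing $c_m$.
\end{proof}

{\bf Remark.} For $m=19$ one can take $e=1$, using Paley's Hadamard matrix of order $76=2(37+1)$. This gives $N(19\cdot4^s)\ge2^{2s-11}+1$ for all $s\ge22$.

\end{document}
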